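# A short proof of the analyticity of the closures of some Hodge theoretic subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato, Nakayama and Usui showed that the locus where several admissible mixed period maps agree has analytic closure. We deduce this from the basic properties of limit mixed Hodge structures, by linear algebra and Dirichlet's approximation theorem. The argument also covers loci of Hodge classes and zero loci of normal functions.

*2020 Mathematics Subject Classification.* Primary 14C30; Secondary 14D07, 32G20.

## §0. Introduction

Let $\Lambda=(H_0,W,(\langle\ ,\ \rangle_w)_w,(h^{p,q})_{p,q})$ consist of a lattice, a rational increasing filtration, non-degenerate $(-1)^w$-symmetric rational forms on the $\mathrm{gr}^W_w$, and Hodge numbers. Write $D$ for the space of Hodge filtrations which make these data a mixed Hodge structure with polarized graded quotients ([U84]). It is open in the space $\check D$ of filtrations $F$ which, on each $\mathrm{gr}^W_w$, have the prescribed dimensions and satisfy $\langle F^p,F^{w+1-p}\rangle_w=0$. For $A=\mathbf Z,\mathbf R,\mathbf C$, write $G_A$ for the automorphism group of $(H_{0,A},W,(\langle\ ,\ \rangle_w)_w)$, and write $\mathfrak g_{\mathbf R},\mathfrak g_{\mathbf C}$ for the Lie algebras. The group $G_{\mathbf C}$ is transitive on $\check D$, and $G_{\mathbf R}$ preserves $D$.

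Throughout, $S$ is a complex analytic space and $S^*$ is a dense non-singular open subset whose complement is a closed analytic subset. An *admissible variation* is an integral variation of mixed Hodge structure on $S^*$, with polarized graded quotients, which is admissible with respect to $S$ ([K86]). Our aim is a new proof of the main theorem of [KNU11].

**Theorem 0.1** (Kato–Nakayama–Usui). *Let $\Gamma$ be a subgroup of $G_{\mathbf Z}$, and let $f_1,\dots,f_n:S^*\to\Gamma\backslash D$ be period maps of admissible variations. Then the closure in $S$ of $\{s\in S^*\mid f_1(s)=\dots=f_n(s)\}$ is an analytic subset.*

In [KNU11] the group $\Gamma$ is neat; we shall not need this. We obtain 0.1 from the next statement, which is a form of the theorem of Cattani–Deligne–Kaplan [CDK95] and Brosnan–Pearlstein–Schnell [BPS10], and which we prove without using theirs. For $v\in W_0$, let $q(v)$ be the value of $\langle\ ,\ \rangle_0$ on the class of $v$ in $\mathrm{gr}^W_0$ paired with itself.

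**Theorem 0.2.** *Let $\mathcal V$ be an admissible variation. Let $\Sigma$ be a locally constant subsheaf of sets of $\mathcal V_{\mathbf Z}\cap W_0$ on which $q$ is bounded above. Then the closure in $S$ of*
$$Z^*=\{s\in S^*\mid \Sigma_s\cap F^0_s\neq\emptyset\}$$
*is an analytic subset.*

If $\mathcal V$ is the extension of $\mathbf Z(0)$ given by an admissible normal function and $\Sigma$ consists of the integral lifts of $1$, then $Z^*$ is the zero locus. By Chow's theorem, 0.2 thus includes the algebraicity theorem of Brosnan–Pearlstein [BP13] and Schnell [Scn12].

**Remark 1.** The proof in [KNU11] uses moduli of log mixed Hodge structures and their map to the space of $\mathrm{SL}(2)$-orbits. The proof in [BPS10] combines [CDK95] with [BP13]. The o-minimal approach of [BBKT24] takes its essential boundedness statement from [BP13]. All of these, and also [Scn12], rest on the mixed $\mathrm{SL}(2)$-orbit theorem in several variables [KNU08].

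We invoke no $\mathrm{SL}(2)$-orbit theorem in several variables, no asymptotic estimates of Hodge norms, no reduction theory and no o-minimality. The pure case is not assumed and is not treated separately. What we need about degenerations is listed in §1, and is the common starting point of the proofs just mentioned. It includes Schmid's theorem on the limit mixed Hodge structure, which he derived from his $\mathrm{SL}(2)$-orbit theorem in one variable.

**Remark 2.** The closest earlier argument is that of [CDK95] in the pure case (see 2.15–2.19 there, and also [Scn14]). From it we take the following ideas: grouping the coordinates by order of growth, following approximate Hodge classes into graded quotients, lowering the largest coordinates, and exponentiating linear equations at the end. Proposition 3.2 is a weak form of a known consequence of the $\mathrm{SL}(2)$-orbit theorems, and its recursion is modelled on [CKS86] (compare [K85], [CK89], [BP13]). This weak form has a short direct proof.

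The simplification comes from Proposition 3.3, which ignores $W$ and is applied both to a Hodge class $v$ and to its images under the monodromy logarithms $N_j$. With Dirichlet's theorem it gives an exact relation $\sum a_jN_jv=0$ with $a_j\geq0$, not all zero. This relation removes one variable.

The facts we quote are collected in §1. A boundedness theorem is stated in §2, and two auxiliary propositions in §3. These three results are proved in §4. Theorems 0.2 and 0.1 are deduced in §5–§6.

## §1. Nilpotent orbits

In §1–§5, $\mathcal V$ is an admissible variation on $S^*=(\Delta^*)^r\times\Delta^{r'}\subset S=\Delta^{r+r'}$ with unipotent monodromies $e^{N_1},\dots,e^{N_r}$. Its lattice is denoted by $V_{\mathbf Z}$, and $D$, $\check D$, $G$ refer to $\mathcal V$.

**1.1.** For $z\in\mathbf C^r$, put $N(z)=\sum z_jN_j$ and $y_j=\operatorname{Im}z_j$. We say that $z$ *lies over* $s\in S^*$ if $e^{2\pi iz_j}=s_j$ for $1\le j\le r$. On the universal covering, the Hodge filtration is $e^{N(z)}\Psi(s)$ for a holomorphic map $\Psi:S^*\to\check D$. The nilpotent orbit theorem and admissibility give the following ([Scm73] 4.12, [K86]).

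(1) $\Psi$ extends to a holomorphic map $S\to\check D$, and $N_j\Psi(s)^p\subset\Psi(s)^{p-1}$ when $s_j=0$. There is $c>0$ such that $e^{N(z)}\Psi(0)\in D$ when all $y_j\geq c$.

We fix this $c$.

**1.2.** Let $J\subset\{1,\dots,r\}$. We regard $\mathbf C^J$ as a subspace of $\mathbf C^r$. We say that $E\in\check D$ *generates a $J$-orbit* if $N_jE^p\subset E^{p-1}$ for $j\in J$, and $e^{N(z)}E\in D$ for all $z\in\mathbf C^J$ whose $y_j$ $(j\in J)$ are large enough. For $J=\emptyset$ this means $E\in D$. We use the following facts ([Scm73] 6.16, [CK82], [K86] §4–§5; see also the summary in [BP13] §2).

(1) The monodromy filtration $M(J)$ of $N=\sum_{j\in J}N_j$ relative to $W$ exists. It is the unique filtration $M$ with $NM_l\subset M_{l-2}$ and $N^l:\mathrm{gr}^M_{w+l}\mathrm{gr}^W_w\simeq\mathrm{gr}^M_{w-l}\mathrm{gr}^W_w$ for $l\geq0$. It is rational, and $N_jM(J)_l\subset M(J)_{l-2}$ for $j\in J$.

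(2) If $E$ generates a $J$-orbit, then $(M(J),E)$ is a mixed Hodge structure, and the $W_w$ are substructures. On $\mathrm{gr}^W_w$ it is polarized by $\langle\ ,\ \rangle_w$ and $N(a)$, for every $a\in\mathbf R_{>0}^J$.

The uniqueness in (1) has two consequences.

(3) Suppose that an automorphism of $V_{\mathbf C}$ preserves $W$, and that conjugation by it multiplies all $N_j$ $(j\in J)$ by the same scalar. Then it preserves $M(I)$ for every $I\subset J$.

(4) In (2), the $M(I)_l$ for $I\subset J$ are substructures.

To see (4), apply (3) to the torus which defines Deligne's bigrading of $(M(J),E)$ ([CKS86] 2.13). We shall also use an elementary property of any mixed Hodge structure $(M,E)$.

(5) The only real vector in $M_{2p-1}\cap E^p$ is $0$.

**1.3.** Let $E$ generate a $J$-orbit, with $J\ne\emptyset$. By Deligne's splitting ([CKS86] 2.20), we have $E=e^{i\delta}\hat E$, where $\delta$ is real, $\delta M(J)_l\subset M(J)_{l-2}$, and $(M(J),\hat E)$ is a direct sum of pure real Hodge structures. For $t>0$, let $\mu(t)$ be the real automorphism acting by $t^{l/2}$ on the summand of weight $l$. The splitting is functorial and compatible with tensor products, so we have:

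(1) $\delta$ lies in $\mathfrak g_{\mathbf R}$ and commutes with $N_j$ for $j\in J$. These $N_j$ are of type $(-1,-1)$ for $(M(J),\hat E)$.

(2) $\mu(t)$ fixes $\hat E$ and $W$ and multiplies $\langle\ ,\ \rangle_w$ by $t^w$. In particular it normalizes $G_{\mathbf C}$. Also $\mu(t)N_j\mu(t)^{-1}=t^{-1}N_j$ for $j\in J$.

If a mixed Hodge structure is split over $\mathbf R$ and polarized by $N$, then $e^{iN}$ carries its Hodge filtration to a polarized pure Hodge structure ([CKS86] 3.12). Applying this on each $\mathrm{gr}^W_w$, we get:

(3) $e^{N(z)}\hat E\in D$ for all $z\in\mathbf C^J$ with $y_j>0$ $(j\in J)$.

**1.4.** We need the usual normal form of $\Psi$ ([CK89], [P00]): *near $0$ we have $\Psi(s)=h(s)\Psi(0)$, where $h$ is holomorphic with values in $G_{\mathbf C}$, $h(0)=1$, and $h(s)$ commutes with $N_j$ when $s_j=0$.*

Here is the proof. Write $\mathfrak g_{\mathbf C}=\bigoplus\mathfrak g^p$, where $\mathfrak g^p$ shifts by $p$ the first index of Deligne's bigrading of $(M(\{1,\dots,r\}),\Psi(0))$. The subalgebra $\bigoplus_{p<0}\mathfrak g^p$ is a complement to the stabilizer of $\Psi(0)$, so we can take $h(s)$ in its exponential. If $s_j=0$, then $h(s)^{-1}N_jh(s)\in\bigoplus_{p\geq-1}\mathfrak g^p$ by 1.1 (1). This element differs from $N_j\in\mathfrak g^{-1}$ by an element of $\bigoplus_{p\le-2}\mathfrak g^p$. Hence it equals $N_j$.

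## §2. Test sequences

**2.1.** Sequences are indexed by $m$, which is omitted from the notation. We fix a hermitian norm on $V_{\mathbf C}$.

A *test sequence* is a sequence $(z,s)$ in $\mathbf C^r\times S$ such that $s\to0$, $\operatorname{Re}z$ is bounded, and
$$y_j\geq c,\qquad |s_j|\le e^{-2\pi y_j}\qquad(1\le j\le r).$$
We do not require $z$ to lie over $s$. Thus we may lower the $y_j$, as far as $c$, without moving $s$.

**Theorem 2.2.** *Let $(z,s)$ be a test sequence. Let $v$ be a sequence in $V_{\mathbf Z}\cap W_0$ such that $v\in e^{N(z)}\Psi(s)^0$ and $q(v)$ is bounded above. Then, along a subsequence, $v$ and $N(z)v$ are bounded.*

We prove this in 4.3.

## §3. $F_k$, $E_k$ and $g_k$

**3.1.** Let $(z,s)$ be a test sequence. We pass to a subsequence and group the unbounded $y_j$ by order of growth. This gives $d\geq0$, sets
$$\emptyset=J_0\subsetneq J_1\subsetneq\dots\subsetneq J_d\subset\{1,\dots,r\},$$
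and real sequences $\lambda_1\geq\dots\geq\lambda_d\geq\lambda_{d+1}=1$, with the following properties.

- $\tau_k:=\lambda_k/\lambda_{k+1}\to\infty$ for $1\le k\le d$.
- For $j\in J_k-J_{k-1}$, we have $z_j/\lambda_k\to i\theta_j$ for some real $\theta_j>0$.
- For $j\notin J_d$, the sequence $z_j$ converges.

For $1\le k\le d$, a sequence is called *$k$-moderate* if it is $O(\lambda_k^A)$ for some $A$, and *$k$-negligible* if it is $O(\lambda_k^{-A})$ for every $A$.

Put $M^k=M(J_k)$. Let $P_k\subset G_{\mathbf C}$ be the centralizer of the $N_j$ $(j\in J_k)$. By 1.2 (3), $P_k$ preserves $M^1,\dots,M^k$. Let $s^{(k)}$ be obtained from $s$ by setting $s_j=0$ for $j\in J_k$. Put
$$C_k=\sum_{j\notin J_k}z_jN_j,\qquad F_k=e^{C_k}\Psi(s^{(k)})\qquad(0\le k\le d),$$
$$B_k=\sum_{j\in J_k-J_{k-1}}z_jN_j,\qquad T_k=\sum_{j\in J_k-J_{k-1}}\theta_jN_j\qquad(1\le k\le d).$$
In particular $F_0=e^{N(z)}\Psi(s)$. For $1\le k\le d$, we have:

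(1) $F_{k-1}=e^{B_k}\varepsilon_kF_k$, where $\varepsilon_k\in P_{k-1}$ and $\varepsilon_k-1$ is $k$-negligible.

Indeed, by 1.4 we can take $\varepsilon_k=e^{C_k}h(s^{(k-1)})h(s^{(k)})^{-1}e^{-C_k}$. Here $s^{(k-1)}-s^{(k)}$ is $k$-negligible by 2.1, and $e^{\pm C_k}$ is $k$-moderate because $C_k$ is nilpotent.

**Proposition 3.2.** *There are filtrations $E_0,\dots,E_d$, independent of $m$, such that $E_k$ generates a $J_k$-orbit and the following holds. For $k\geq1$, let $\delta_k,\hat E_k,\mu_k$ be attached to $E_k$ by 1.3. Put*
$$g_d=1,\qquad g_{k-1}=\mu_k(\tau_k)\,g_k .$$

(i) *$E_{k-1}=e^{iT_k}\hat E_k$ for $1\le k\le d$.*

(ii) *$g_kF_k=u_kE_k$ for $0\le k\le d$, where $u_k\in P_k$ and $u_k\to1$.*

The $\mu_k$ need not commute with one another. For $1\le k\le d$, the definition of $g_{k-1}$, together with 1.3 (2) and 1.2 (3), gives:

(1) $g_{k-1}$ is real, normalizes $G_{\mathbf C}$, and preserves $W$, $q$ and $M^1,\dots,M^k$. It and its inverse are $k$-moderate. For $j\in J_k$, we have $g_{k-1}N_jg_{k-1}^{-1}=\lambda_k^{-1}N_j$.

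The next proposition limits how short $g_0$ can make a lattice vector which nearly lies in $F_0^p$.

**Proposition 3.3.** *Assume $d\geq1$. There is $\kappa>0$ with the following property. Let $p\in\mathbf Z$, and let $x$ be a sequence of non-zero elements of $V_{\mathbf Z}$, defined for infinitely many $m$. Assume that $|g_0x|=O(\lambda_1^p)$ and that $\operatorname{dist}(x,F_0^p)$ is $1$-negligible. Then, for all but finitely many of these $m$,*
$$x\in M^1_{2p}\qquad\text{and}\qquad|g_0x|\geq\kappa\lambda_1^p.$$

## §4. Proofs of the results in §2 and §3

**4.1.** *Proof of Proposition 3.2.* We use descending induction on $k$. Let $C=\lim C_d$, and put
$$E_d=e^C\Psi(0),\qquad u_d=e^{C_d}h(s^{(d)})e^{-C}.$$
Since all $y_j\geq c$, the filtration $E_d$ generates a $J_d$-orbit by 1.1 (1). Assertion (ii) for $k=d$ follows from 1.4.

Suppose that $E_k,\dots,E_d$ and $u_k$ have been found, with $k\geq1$. Define $E_{k-1}$ by (i). It generates a $J_{k-1}$-orbit by 1.3 (1) and (3). Write $\mu=\mu_k(\tau_k)$. By 3.1 (1) and $\mu\hat E_k=\hat E_k$, we have
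$$g_{k-1}F_{k-1}=e^{B_k/\lambda_k}\cdot\bigl(g_{k-1}\varepsilon_kg_{k-1}^{-1}\bigr)\cdot\bigl(\mu u_k\mu^{-1}\bigr)\cdot\bigl(\mu e^{i\delta_k}\mu^{-1}\bigr)\hat E_k .$$
All four factors lie in $P_{k-1}$. The first tends to $e^{iT_k}$. The second tends to $1$, because $\varepsilon_k-1$ is $k$-negligible and $g_{k-1}^{\pm1}$ is $k$-moderate.

Conjugation by $\mu$ multiplies an endomorphism of weight $-l$ by $\tau_k^{-l/2}$. Since $u_k-1$ preserves $M^k$, it has only weights $\le0$, and it tends to $0$. Hence the third factor tends to $1$. So does the fourth, because the fixed endomorphism $\delta_k$ has only weights $\le-2$.

We take for $u_{k-1}$ the product of the four factors, multiplied on the right by $e^{-iT_k}$. ∎

**4.2.** *Proof of Proposition 3.3.* Put $V_0=V$ and $x_0=x$. For $k=1,\dots,d$, let $l_k$ be the least integer such that $x_{k-1}\in M^k_{l_k}V_{k-1}$, and let $x_k\neq0$ be the class of $x_{k-1}$ in
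$$V_k=\mathrm{gr}^{M^k}_{l_k}V_{k-1}.$$
Each $V_k$ is a rational subquotient of $V$, and carries the induced lattice, norm and filtrations. An automorphism of $V_{\mathbf C}$ preserving $M^1,\dots,M^k$ acts on it. Only finitely many tuples $(l_1,\dots,l_d)$ can occur. So there is $\kappa>0$, independent of $p$ and $x$, such that $|x_k|\geq\kappa$ for all $k$. For the same reason, we may assume that the tuple does not depend on $m$.

Put $\alpha_k=\lambda_{k+1}^{-p}|g_kx_k|$. The vector $g_{k-1}x_{k-1}$ lies in $M^k_{l_k}V_{k-1}$, and its class in $V_k$ is $\tau_k^{l_k/2}g_kx_k$. Hence
$$\alpha_{k-1}\geq\tau_k^{\,l_k/2-p}\,\alpha_k.\tag{1}$$

For $1\le k\le d$, consider the assertion

$(\mathrm A_k)$ $\quad\alpha_{k-1}$ is bounded, and $\operatorname{dist}(x_{k-1},F^p_{k-1}V_{k-1})$ is $k$-negligible.

Our hypothesis is $(\mathrm A_1)$. We show that $(\mathrm A_k)$ implies $l_k\geq2p$ and, if $k<d$, also $(\mathrm A_{k+1})$.

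Assume $(\mathrm A_k)$. Since $\alpha_{k-1}$ is bounded, $x_{k-1}$ is $k$-moderate. The operator $u_k^{-1}g_k\varepsilon_k^{-1}e^{-B_k}$ is $k$-moderate, acts on $V_{k-1}$, and carries $F_{k-1}$ to $E_k$. Its value on $x_{k-1}$ differs by a $k$-negligible vector from
$$x'=u_k^{-1}g_ke^{-B_k}x_{k-1}\in M^k_{l_k}V_{k-1}.$$
So $\operatorname{dist}(x',E_k^pV_{k-1})$ is $k$-negligible.

For fixed subspaces $L,L'$ of a finite-dimensional normed space, the function $\operatorname{dist}(\,\cdot\,,L\cap L')$ is bounded on $L$ by a constant times $\operatorname{dist}(\,\cdot\,,L')$. Apply this to $L=M^k_{l_k}V_{k-1}$ and $L'=E_k^pV_{k-1}$, and pass to $V_k$, where $e^{B_k}$ acts trivially. We find that
$$\operatorname{dist}(u_k^{-1}g_kx_k,\;E_k^pV_k)\ \text{ is $k$-negligible.}\tag{2}$$

Since $|x_k|\geq\kappa$, the sequence $|g_kx_k|^{-1}$ is $k$-moderate. As $u_k\to1$, (2) shows that every limit point of the real unit vectors $g_kx_k/|g_kx_k|$ lies in $E_k^pV_k$. By 1.2 (4), $V_{k-1}$ is a subquotient of the mixed Hodge structure $(M^k,E_k)$, so $E_k$ makes $V_k$ a pure Hodge structure of weight $l_k$. Hence $l_k\geq2p$ by 1.2 (5).

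Now (1) shows that $\alpha_k$ is bounded. Applying $g_k^{-1}u_k$ to (2) shows that $\operatorname{dist}(x_k,F_k^pV_k)$ is $k$-negligible. For $k<d$ this gives $(\mathrm A_{k+1})$.

Thus all $l_k\geq2p$. Since $\alpha_d=|x_d|\geq\kappa$, the inequalities (1) give
$$\lambda_1^{-p}|g_0x|=\alpha_0\geq\kappa\prod_{k=1}^d\tau_k^{\,l_k/2-p}\geq\kappa .$$
As $\alpha_0$ is bounded and $\tau_1\to\infty$, we also get $l_1=2p$. ∎

**4.3.** *Proof of Theorem 2.2.* We use induction on the number of indices $j$ for which $y_j$ is unbounded. Passing to a subsequence does not increase this number. So we may assume that $v\neq0$ for all $m$ and that we are in the situation of §3.

*Step 1. The sequence $g_0v$ is bounded.*

It is real, it lies in $W_0\cap u_0E_0^0$, and $q(g_0v)=q(v)$ is bounded above. Suppose that it is unbounded. Then a subsequence of $g_0v/|g_0v|$ tends to a real unit vector in $W_0\cap E_0^0$ on which $q\le0$. Since $E_0\in D$, the form $q$ is positive definite on the real classes of type $(0,0)$ in $\mathrm{gr}^W_0$. So this vector lies in $W_{-1}\cap E_0^0$, contrary to 1.2 (5).

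If $d=0$, then $g_0=1$ and $z$ is bounded, and we are done. Assume $d\geq1$, and pass to a subsequence along which $g_0v$ has a limit $\xi$.

*Step 2. We have $T_1\xi=0$.*

Proposition 3.3 with $p=0$ gives $v\in M^1_0$ for large $m$. As $g_0$ preserves $M^1$, the real vector $\xi$ lies in $M_0^1\cap E_0^0$. Write $\xi=\sum_{l\le0}\xi_l$ according to the weights of the split structure $(M^1,\hat E_1)$. We have $e^{-iT_1}\xi\in\hat E_1^0$ by 3.2 (i). Taking the components of weights $0$ and $-2$, we get
$$\xi_0\in\hat E_1^0,\qquad\xi_{-2}-iT_1\xi_0\in\hat E_1^0 .$$
By the first relation, $\xi_0$ is of type $(0,0)$, so $T_1\xi_0$ is real of type $(-1,-1)$. By the second, $iT_1\xi_0$ equals the $(-1,-1)$-component of $\xi_{-2}$, which is real. Hence $T_1\xi_0=0$.

It follows that $\xi_0=e^{iT_1}\xi_0\in E_0^0$. So $\xi-\xi_0$ is a real vector in $M^1_{-1}\cap E_0^0$. The pair $(M^1,E_0)$ is a mixed Hodge structure, because $e^{iT_1}$ acts trivially on $\mathrm{gr}^{M^1}$. By 1.2 (5) we have $\xi=\xi_0$, and so $T_1\xi=0$.

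*Step 3. There is $a\in\mathbf Z_{>0}^{J_1}$ such that $N(a)v=0$ for all large $m$.*

Fix an integer $b>0$ such that all $bN_j$ preserve $V_{\mathbf Z}$. Let $\theta=(\theta_j)_{j\in J_1}$, so that $T_1=N(\theta)$. By Dirichlet's approximation theorem, there are integers $t\geq1$ and points $a\in b\mathbf Z^{J_1}$ with $|a-t\theta|$ as small as we wish. By Step 2, we can therefore fix such an $a$ with positive entries and with
$$|N(a)\xi|=|N(a-t\theta)\xi|<\kappa .$$

Put $x=N(a)v\in V_{\mathbf Z}$. By 3.2 (1),
$$\lambda_1g_0x=N(a)g_0v\to N(a)\xi .$$
Hence $|g_0x|<\kappa\lambda_1^{-1}$ for large $m$.

Next, put $\eta=e^{B_1}\varepsilon_1e^{-B_1}$. Then $\eta-1$ is $1$-negligible, and $F_0=\eta\,e^{N(z)}\Psi(s^{(1)})$. By 1.1 (1), we have $\eta N(a)\eta^{-1}v\in F_0^{-1}$. Since $v$ is $1$-moderate by Step 1, it follows that $\operatorname{dist}(x,F_0^{-1})$ is $1$-negligible.

If $x$ were non-zero for infinitely many $m$, these two estimates would contradict Proposition 3.3 with $p=-1$.

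*Step 4. Removal of a variable.*

Define sequences
$$\rho=\min_{j\in J_1}\frac{y_j-c}{a_j}\geq0,\qquad z'=z-i\rho a .$$
Then $(z',s)$ is a test sequence. By Step 3, for large $m$ we have
$$e^{-N(z')}v=e^{-N(z)}v\in\Psi(s)^0,\qquad N(z')v=N(z)v .$$
Along a subsequence, the minimum is attained at a fixed $j\in J_1$, and then $\operatorname{Im}z'_j=c$. The coordinates outside $J_1$ are unchanged. So $z'$ has fewer unbounded coordinates than $z$, and the induction hypothesis applied to $(z',s)$ and $v$ completes the proof. ∎

## §5. Preparation for the proof of Theorem 0.1

We prove that, in the situation of §1, the closure of the set $Z^*$ of Theorem 0.2 is analytic near $0$. We regard $\Sigma$ as a subset of $V_{\mathbf Z}\cap W_0$ which is stable under $e^{N(a)}$ for all $a\in\mathbf Z^r$.

**5.1.** There are an open neighborhood $U$ of $0$ and a constant $K$ with the following property, where $U^*=U\cap S^*$.

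(1) If $z$ lies over $s\in U^*$, if $0\le\operatorname{Re}z_j<1$ for all $j$, and if $v\in\Sigma\cap e^{N(z)}\Psi(s)^0$, then $|v|+|N(z)v|\le K$.

Otherwise we could choose such triples with $s\to0$ and $|v|+|N(z)v|\to\infty$, contrary to Theorem 2.2.

The set $\Sigma_0=\{v\in\Sigma\mid|v|\le K\}$ is finite. By (1), $Z^*\cap U$ is the union, over $v\in\Sigma_0$, of the sets
$$Z_v=\{s\in U^*\mid e^{-N(z)}v\in\Psi(s)^0\text{ for some $z$ lying over }s\}.$$
So it suffices to show that each $Z_v$ has analytic closure in $U$. Fix $v\in\Sigma_0$.

**5.2.** The subgroup $\{a\in\mathbf Z^r\mid N(a)v=0\}$ is saturated, so it is the kernel of a surjection $\chi:\mathbf Z^r\to\mathbf Z^\ell$. Choose a linear section $\sigma$ of $\chi$, and extend both maps $\mathbf C$-linearly. Since the $N_jv$ are rational, for $z\in\mathbf C^r$ we have
$$\chi(z)=0\iff N(z)v=0\iff e^{N(z)}v=v.\tag{1}$$

We claim that *$\chi(z)$ is bounded on the set of pairs $(z,s)$ such that $z$ lies over $s\in U^*$ and $e^{-N(z)}v\in\Psi(s)^0$.*

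Write $z=z'+a$ with $a\in\mathbf Z^r$ and $0\le\operatorname{Re}z'_j<1$, and put $v'=e^{-N(a)}v$. By 5.1 (1), $v'$ lies in the finite set $\Sigma_0$, and $|N(z')v'|\le K$. So we may fix $v'$. By (1), $v'$ determines $\chi(a)$. The linear map $z'\mapsto N(z')v'=e^{-N(a)}N(z')v$ has the same kernel as $\chi$, so $\chi(z')$ is bounded. This proves the claim.

**5.3.** Write the components of $\chi$ as $\chi_\nu=\chi_\nu^+-\chi_\nu^-$ with $\chi_\nu^\pm\in\mathbf N^r$. Let $X$ be the closed analytic subset of $U\times\mathbf C^\ell$ consisting of the points $(s,t)$ such that
$$s^{\chi_\nu^+}=e^{2\pi it_\nu}s^{\chi_\nu^-}\quad(1\le\nu\le\ell),\qquad e^{-N(\sigma t)}v\in\Psi(s)^0 .$$
Let $X^*$ be the part of $X$ over $U^*$.

Since $\chi(\mathbf Z^r)=\mathbf Z^\ell$, for $s\in U^*$ the first $\ell$ equations say that $t=\chi(z)$ for some $z$ lying over $s$. For such $z$, we have $e^{-N(\sigma t)}v=e^{-N(z)}v$ by 5.2 (1). Hence $X^*$ projects onto $Z_v$, and $t$ is bounded on $X^*$ by 5.2.

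The closure of $X^*$ in $X$ is analytic, being the union of the irreducible components of $X$ which are not contained in $\{s_1\cdots s_r=0\}$. Since $t$ is bounded on it, it is proper over $U$. Its image is therefore the closure of $Z_v$ in $U$, and this image is analytic by Remmert's proper mapping theorem.

## §6. Proof of Theorem 0.1

**6.1.** We first prove Theorem 0.2. The assertion is local on $S$, and we may assume that $S$ is reduced. If $\pi:S'\to S$ is a proper surjective holomorphic map, then $\overline{Z^*}=\pi\bigl(\overline{\pi^{-1}(Z^*)}\bigr)$. Admissibility is defined by a test on curves, so it is preserved by pull-back. By Remmert's theorem, we may therefore replace $S$ by $S'$ whenever $\pi^{-1}(S^*)$ is non-singular and dense.

By resolution of singularities, we reduce to the case $S=\Delta^{r+r'}$, $S^*=(\Delta^*)^r\times\Delta^{r'}$, and to analyticity near $0$. The local monodromies are quasi-unipotent, by Borel's theorem ([Scm73] 4.5) applied to $\mathrm{gr}^W$. After a finite covering $s_j\mapsto s_j^b$ $(1\le j\le r)$, they are unipotent. This is the case settled in §5. ∎

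**6.2.** We now prove Theorem 0.1. Let $H^{(j)}$ be the variation which gives $f_j$. Its lattice has local identifications with $H_0$, compatible with $W$ and the forms, and well defined up to $\Gamma$. Put
$$\mathcal V=\bigoplus_{j=2}^n\mathcal{H}om(H^{(1)},H^{(j)}).$$
This variation is admissible, because duals and tensor products of admissible variations are admissible ([SZ85] Appendix, [K86]).

Let $\Sigma\subset\mathcal V_{\mathbf Z}\cap W_0$ consist of the tuples $(\gamma_2,\dots,\gamma_n)$ whose entries become elements of $\Gamma$ under the local identifications. This condition does not depend on the identifications, so $\Sigma$ is a locally constant subsheaf.

The polarization of $\mathrm{gr}^W_0\mathcal{H}om(H^{(1)},H^{(j)})$ is $(\alpha,\beta)\mapsto\sum_w\operatorname{tr}(\alpha_w^*\beta_w)$, where $\alpha_w^*$ is the adjoint of the map $\alpha_w$ induced on $\mathrm{gr}^W_w$. Elements of $\Gamma$ induce isometries, so $q$ takes the constant value $(n-1)\operatorname{rank}H_0$ on $\Sigma$.

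Finally, $f_1(s)=f_j(s)$ if and only if some $\gamma_j\in\Gamma$ carries the Hodge filtration of $H^{(1)}_s$ onto that of $H^{(j)}_s$. The two filtrations have the same dimensions, so this condition on $\gamma_j$ is equivalent to $\gamma_j\in F^0$. Thus
$$\{s\in S^*\mid f_1(s)=\dots=f_n(s)\}=\{s\in S^*\mid\Sigma_s\cap F_s^0\neq\emptyset\},$$
and Theorem 0.2 applies. ∎
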